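\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pj}{\mathcal P_{\!\mu}}
\newcommand{\ppq}{(1/p,1/q)}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral projection for the twisted Laplacian]
{A short proof of the sharp $L^p$--$L^q$ estimate for the spectral
projection of the twisted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Lee, and Ryu found the sharp $L^p$--$L^q$ bounds,
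$1\le p\le 2\le q\le\infty$, for the spectral projections of the twisted
Laplacian. We give a short proof of their theorem, including the endpoint
estimates and the failure of the strong type bound on the critical segments.
The upper bounds come from one self-improving inequality for integrals of
the Schr\"odinger propagator over intervals. No dyadic decomposition is used,
and the Koch--Ricci estimate is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and write $z=x+iy$ for the points of $\C^d\cong\R^{2d}$. The
twisted Laplacian is the operator
\begin{equation}\label{L}
\begin{aligned}
L&=-\sum_{j=1}^d\Big(\big(\partial_{x_j}-\tfrac i2y_j\big)^2
+\big(\partial_{y_j}+\tfrac i2x_j\big)^2\Big)\\
&=-\Delta+\tfrac14|z|^2-i\sum_{j=1}^d(x_j\partial_{y_j}-y_j\partial_{x_j}).
\end{aligned}
\end{equation}
It is self-adjoint on $L^2(\C^d)$, and its spectrum is the set of eigenvalues
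$\mu=2k+d$, $k=0,1,2,\dots$. Throughout, $\mu$ and $k$ are related in this way.
The eigenspace of $\mu$ contains the Laguerre function
\begin{equation}\label{laguerre}
\varsigma_k(z)=L_k^{d-1}(\tfrac12|z|^2)\,e^{-|z|^2/4},\qquad
L_k^{d-1}(t)=\sum_{j=0}^k\binom{k+d-1}{k-j}\frac{(-t)^j}{j!},
\end{equation}
and the orthogonal projection onto that eigenspace is
\begin{equation}\label{kernel}
\pj f=(2\pi)^{-d}f\times\varsigma_k,\qquad
f\times g(z)=\int_{\C^d}f(z-w)g(w)e^{\frac i2\im z\cdot\overline w}\,dw .
\end{equation}
These facts can be found in Thangavelu's book \cite{Th93}.

The dependence on $\mu$ of the operator norm $\|\pj\|_{p\to q}$ from $L^p$ to
$L^q$ was first studied for $p=2$, with a view to Bochner--Riesz summability.
After partial results of Thangavelu \cite{Th93} and of Ratnakumar, Rawat, and
Thangavelu \cite{RRT}, Stempak and Zienkiewicz \cite{SZ} obtained the optimal
bound for all $q\ge2$ other than $2(2d+1)/(2d-1)$. Koch and Ricci \cite{KR}
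supplied the missing case and proved optimality. Jeong, Lee, and Ryu \cite{JLR}
then settled the whole range $1\le p\le2\le q\le\infty$. The aim of this note is
to give a simpler proof of their theorem.

We keep the notation of \cite{JLR}. In the square $[1/2,1]\times[0,1/2]$
consider the points
\[
\fA=\Big(\frac{2d+3}{2(2d+1)},\frac12\Big),\quad
\fB=\Big(\frac{4d^2+8d-1}{4d(2d+1)},\frac{2d-1}{4d}\Big),\quad
\fC=\Big(1,\frac{2d-1}{4d}\Big).
\]
A prime on a point or a set denotes its image under $(a,b)\mapsto(1-b,1-a)$,
and $[X_1,\dots,X_n]$ is the convex hull of $X_1,\dots,X_n$. Open and
half-open segments are written $(X,Y)$ and $(X,Y]$.

\begin{defn}
Put $\Gamma=[\fB,\fC]\cup[\fB',\fC']$ and (see Figure \ref{fig})
\begin{gather*}
\mathcal R_1=[(\tfrac12,\tfrac12),\fA,\fB,\fB',\fA']\setminus\Gamma,\qquad
\mathcal R_2=[\fA,(1,\tfrac12),\fC,\fB]\setminus\Gamma,\\
\mathcal R_3=[\fB,\fC,(1,0),\fC',\fB']\setminus\Gamma .
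\end{gather*}
\end{defn}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!20] (0,6)--(4,6)--(5,3)--(3,1)--(0,2)--cycle;
\draw[->] (0,0)--(6.8,0) node[right]{$\frac1p$};
\draw[->] (0,0)--(0,6.8) node[left]{$\frac1q$};
\draw (0,0) rectangle (6,6);
\draw (4,6)--(5,3)--(3,1)--(0,2);
\draw[dashed] (5,3)--(6,3);
\draw[dashed] (3,1)--(3,0);
\filldraw[fill=white] (5,3) circle (0.07);
\filldraw[fill=white] (3,1) circle (0.07);
\node[above] at (4,6) {$\fA$}; \node[left] at (0,2) {$\fA'$};
\node[left] at (4.95,3.1) {$\fB$}; \node[above] at (2.9,1.1) {$\fB'$};
\node[right] at (6,3) {$\fC$}; \node[below] at (3,0) {$\fC'$};
\node at (2.1,3.9) {$\mathcal R_1$}; \node at (5.2,4.9) {$\mathcal R_2$};
\node at (1.2,0.7) {$\mathcal R_2'$}; \node at (4.9,1.1) {$\mathcal R_3$};
\node[left] at (0,6) {$\frac12$}; \node[left] at (0,0.1) {$0$};
\node[below] at (0,0) {$\frac12$}; \node[below] at (6,0) {$1$};
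\end{tikzpicture}
\caption{The regions for $d=1$. The dashed segments form $\Gamma$.}
\label{fig}
\end{figure}

The exponent in the theorem is the continuous function
\[
\varrho(p,q)=\begin{cases}
-\frac12\big(\frac1p-\frac1q\big), & \ppq\in\mathcal R_1,\\[2pt]
d\big(\frac1p+\frac1q\big)-\frac{2d+1}2, & \ppq\in\mathcal R_2,\\[2pt]
\frac{2d-1}2-d\big(\frac1p+\frac1q\big), & \ppq\in\mathcal R_2',\\[2pt]
d\big(\frac1p-\frac1q\big)-1, & \ppq\in\mathcal R_3\cup\Gamma.
\end{cases}
\]
Implicit constants never depend on $\mu$, and $L^{p,r}$ is the Lorentz space.

\begin{thm}[Jeong, Lee, and Ryu {\cite[Theorem 1.2]{JLR}}]\label{main}
Let $d\ge1$ and $1\le p\le2\le q\le\infty$. The bound
\begin{equation}\label{est}
\|\pj\|_{p\to q}\lesssim\mu^{\varrho(p,q)}
\end{equation}
is true when $\ppq\notin\Gamma$ and false when $\ppq\in\Gamma$. In no case does
it hold with a smaller exponent. On $\Gamma$ there are the following substitutes.
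\begin{enumerate}
\item[$(i)$] $\|\pj\|_{L^p\to L^{q,\infty}}\lesssim\mu^{\varrho(p,q)}$
for $\ppq\in(\fB,\fC]$.
\item[$(ii)$] $\|\pj\|_{L^{p,1}\to L^{q,\infty}}\lesssim\mu^{\varrho(p,q)}$
for $\ppq\in\{\fB,\fB'\}$.
\end{enumerate}
\end{thm}

The proof in \cite{JLR} writes $\pj$ as an integral in $t$ of $e^{it(\mu-L)}$
and decomposes it dyadically about $t=0$ and about $t=\pi/2$. There are three
kinds of pieces, each with its own $TT^*$ argument, and $(i)$ requires a
further set of estimates for all three. That proof also relies on the
Koch--Ricci theorem and on a $TT^*$ lemma developed for the Hermite operator
(see \cite[Section 2]{JLR2}). Its negative part uses asymptotics of Laguerre
functions, H\"ormander's theorem on the spectral function, and a
transplantation to the sphere.

Two observations allow us to do without these ingredients. First, we estimate
the integrals of $e^{it(\mu-L)}$ over \emph{all} intervals of length at most
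$\pi$ at once. This family is stable under $TT^*$, so its supremum is
controlled by a smaller power of itself (Proposition \ref{key}). This gives
$(ii)$ after a single splitting of the interval. Second, $\pj$ is unchanged
when composed with $e^{1-L/\mu}$. The resulting Bernstein inequality
(Lemma \ref{bernstein}) gives $(i)$ and the bounds outside $\mathcal R_1$.
Read backwards, it reduces the lower bounds outside $\mathcal R_1$, and the
failure on $\Gamma$, to elementary properties of $\varsigma_k$. Besides
\eqref{kernel}, we use only van der Corput's lemma, the standard interpolation
theorems, and textbook formulas for special functions.

Several of the ideas are borrowed. The integral representation of $\pj$, the
removal of the times $0$ and $\pi/2$, and the change of variables in
\eqref{TT} come from \cite{JLR,JLR2}. The passage from a diagonal restricted
weak type bound to an off-diagonal one, and from there to a strong type bound,
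follows Bak and Seeger \cite[Section 2]{BS}. They build on Tomas's argument
\cite{To} and on Bourgain's interpolation trick \cite{Bo}, of which our choice
of $\delta$ in Section 3 is the simplest form. For the sphere the off-diagonal
endpoint is due to Guti\'errez \cite{Gu}. Deriving Bernstein inequalities from
heat kernel bounds is a standard device. The two eigenfunctions tested in
Section 4 are those used in \cite{KR}.

Section 2 contains the tools. The upper bounds are proved in Section 3 and the
lower bounds in Section 4. We do not revisit the resolvent estimates that are
given in \cite{JLR} as an application.

\section{Preliminaries}

\subsection{Representation formula for $\pj$}
By \eqref{kernel} and the generating function
$\sum_kL_k^{d-1}(t)r^k=(1-r)^{-d}e^{-rt/(1-r)}$, we have for $\re s>0$
\begin{equation}\label{heat}
e^{-sL}f=f\times h_s,\qquad
h_s(z)=(4\pi\sinh s)^{-d}e^{-\frac14|z|^2\coth s}
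\end{equation}
(see \cite{Th93}). If $f\in L^1\cap L^2$, dominated convergence extends this to
$s=it$, $t\in\R\setminus\pi\Z$, where
\begin{equation}\label{schr}
h_{it}(z)=(4\pi i\sin t)^{-d}e^{\frac i4|z|^2\cot t}.
\end{equation}
For a bounded interval $I\subset\R$ put
\[
U_I=\int_Ie^{it(\mu-L)}\,dt .
\]
The spectrum of $\mu-L$ lies in $2\Z$, so
\begin{equation}\label{rep}
\pj=\pi^{-1}U_{[0,\pi]}.
\end{equation}
Since $e^{it(\mu-L)}$ is a unitary group, for $f\in L^2$ we also have
\begin{equation}\label{TT}
\|U_If\|_2^2=\int_I\int_I\langle e^{i(t-s)(\mu-L)}f,f\rangle\,dt\,ds
=\int_I\langle U_{I-s}f,f\rangle\,ds .
\end{equation}

\subsection{Estimate for an oscillatory integral}
Recall van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}. For a smooth real
$\phi$, the integral of $e^{i\phi}$ over an interval is $O(\lambda^{-1})$ if
$\phi'$ is monotone and $|\phi'|\ge\lambda$ there, and it is
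$O(\lambda^{-1/2})$ if $|\phi''|\ge\lambda$ there. The constants are absolute.

\begin{lemma}\label{far}
If $\dist(I,\frac\pi2\Z)\ge\delta>0$, then
$\|U_I\|_{1\to\infty}\lesssim\mu^{-1/2}\delta^{1/2-d}$, with a constant
depending only on $d$.
\end{lemma}

\begin{proof}
By \eqref{schr} we must show, uniformly in $z$, that
\begin{equation}\label{osc}
\Big|\int_I\frac{e^{i\phi(t)}}{\sin^dt}\,dt\Big|
\lesssim\mu^{-1/2}\delta^{1/2-d},\qquad
\phi(t)=\mu t+\tfrac14|z|^2\cot t .
\end{equation}
The left side is unchanged if $I$ is replaced by $I+\pi$ or $-I$, so we may take
$I=[a,b]\subset[\delta,\frac\pi2-\delta]$. On this interval
\[
\phi''(t)=2\big(\mu-\phi'(t)\big)\cot t\ge0 .
\]
Let $s\in I$. As $\phi'$ is nondecreasing, $[a,s]$ is the union of an interval
on which $\phi'\ge\mu/2$ and an interval on which $\phi'\le\mu/2$ (either may be
empty). On the second we have $\phi''\ge\mu\cot s$. By van der Corput's lemma,
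$G(s)=\int_a^se^{i\phi(t)}dt$ satisfies
\[
|G(s)|\lesssim\min(s,\mu^{-1})+(\mu\cot s)^{-1/2}
\lesssim\mu^{-1/2}(\tan s)^{1/2}.
\]
After an integration by parts, the left side of \eqref{osc} is at most
\[
\frac{|G(b)|}{\sin^db}+d\int_a^b\frac{|G(t)|\cos t}{\sin^{d+1}t}\,dt
\lesssim\mu^{-1/2}\Big(\frac{(\sin b)^{1/2-d}}{(\cos b)^{1/2}}
+\int_\delta^{\pi/2}t^{-d-1/2}\,dt\Big).
\]
Both $\sin b$ and $\cos b$ are at least $\sin\delta$, and one of them exceeds
$1/2$. The last bracket is therefore $O(\delta^{1/2-d}+\delta^{-1/2})$, which is
$O(\delta^{1/2-d})$ because $d\ge1$ and $\delta<1$.
\end{proof}

\subsection{Change of exponents}

\begin{lemma}\label{bernstein}
Let $1\le p\le p_0\le2\le q_0\le q\le\infty$. Then
\begin{equation}\label{b1}
\|\pj\|_{p\to q}\lesssim
\mu^{d(\frac1p-\frac1{p_0})+d(\frac1{q_0}-\frac1q)}\|\pj\|_{p_0\to q_0}.
\end{equation}
If $p<p_0$, then also
\begin{equation}\label{b2}
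\|\pj\|_{L^p\to L^{q,\infty}}\lesssim
\mu^{d(\frac1p-\frac1{p_0})}\|\pj\|_{L^{p_0,1}\to L^{q,\infty}}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $S=e^{1-L/\mu}$ satisfies $\pj=\pj S=S\pj S$. For $s>0$ we have
$0<h_s(z)\le(4\pi s)^{-d}e^{-|z|^2/(4s)}$, so \eqref{heat} and Young's inequality
give $\|S\|_{r_1\to r_2}\lesssim\mu^{d(1/r_1-1/r_2)}$ for
$1\le r_1\le r_2\le\infty$. This proves \eqref{b1}. If $p<p_0$, Chebyshev's
inequality gives
\begin{align*}
\|Sf\|_{p_0,1}\sim\int_0^{\|Sf\|_\infty}|\{|Sf|>\lambda\}|^{1/p_0}\,d\lambda
&\lesssim\|Sf\|_p^{p/p_0}\|Sf\|_\infty^{1-p/p_0}\\
&\lesssim\mu^{d(\frac1p-\frac1{p_0})}\|f\|_p ,
\end{align*}
and \eqref{b2} follows.
\end{proof}

We also need two standard facts about a linear operator $T$ and exponents in
$(1,\infty)$; see \cite[Chapter V, \S3]{SW} and \cite[\S5.3]{BL}.
\begin{enumerate}
\item[$(a)$] If $|\langle T\chi_E,\chi_F\rangle|\le A|E|^{1/p}|F|^{1-1/q}$ for all
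sets $E,F$ of finite measure, then $\|T\|_{L^{p,1}\to L^{q,\infty}}\lesssim A$.
\item[$(b)$] (Marcinkiewicz theorem.) Suppose that
$\|T\|_{L^{p_l,1}\to L^{q_l,\infty}}\le A_l$ for $l=0,1$, where $p_0\ne p_1$ and
$q_0\ne q_1$. If $(\frac1p,\frac1q)=(1-\theta)(\frac1{p_0},\frac1{q_0})
+\theta(\frac1{p_1},\frac1{q_1})$ with $0<\theta<1$ and $p\le q$, then
$\|T\|_{p\to q}\lesssim A_0^{1-\theta}A_1^\theta$.
\end{enumerate}

\section{Proof of Theorem \ref{main}: Sufficiency part}

Write $\fB=(1/p_*,1/q_*)$ and $\gamma=2/(2d+1)$. The segment $[\fB,\fB']$ lies on
the line $1/p-1/q=\gamma$, and on it $\varrho=d\gamma-1=-1/(2d+1)$.

For $f,g\in L^1\cap L^2$ define
\[
M(f,g)=\sup_{|I|\le\pi}|\langle U_If,g\rangle| ,
\]
the supremum being over intervals. It is finite, since
$\|U_I\|_{2\to2}\le|I|$. All the upper bounds will follow from the next
inequality.

\begin{prop}\label{key}
For $f,g\in L^1\cap L^2$,
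\begin{equation}\label{self}
M(f,g)^{4d}\lesssim\mu^{-1}\|f\|_1^2\|g\|_1^2\,
\big(M(f,f)\|g\|_2^2\big)^{2d-1}.
\end{equation}
\end{prop}

\begin{proof}
Put $X=\mu^{-1/2}\|f\|_1\|g\|_1$ and $Y=M(f,f)^{1/2}\|g\|_2$. Let $\delta>0$ and
$|I|\le\pi$. Cut $I$ at the points of $\frac\pi2\Z\pm\delta$. This produces at
most seven intervals $J$, and each satisfies $\dist(J,\frac\pi2\Z)\ge\delta$ or
$|J|\le2\delta$. In the first case
$|\langle U_Jf,g\rangle|\lesssim\delta^{1/2-d}X$ by Lemma \ref{far}. In the second
case \eqref{TT} gives $\|U_Jf\|_2^2\le2\delta M(f,f)$, so that
$|\langle U_Jf,g\rangle|\lesssim\delta^{1/2}Y$. Hence
\[
M(f,g)\lesssim\delta^{1/2-d}X+\delta^{1/2}Y\qquad\text{for all }\delta>0.
\]
Taking $\delta=(X/Y)^{1/d}$ we get $M(f,g)^{4d}\lesssim X^2Y^{4d-2}$, which is
\eqref{self}. (If $Y=0$, let $\delta\to\infty$.)
\end{proof}

\subsection*{Restricted weak type estimate at $\fB$ and $\fB'$}
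Let $E,F$ have finite measure. With $f=g=\chi_E$, the inequality \eqref{self}
becomes
\[
M(\chi_E,\chi_E)^{2d+1}\lesssim\mu^{-1}|E|^{2d+3}.
\]
We insert this in \eqref{self} with $f=\chi_E$, $g=\chi_F$ and find
\begin{align*}
M(\chi_E,\chi_F)^{4d}&\lesssim\mu^{-1}|E|^2|F|^{2d+1}
\big(\mu^{-1}|E|^{2d+3}\big)^{\frac{2d-1}{2d+1}}\\
&=\mu^{-\frac{4d}{2d+1}}|E|^{\frac{4d^2+8d-1}{2d+1}}|F|^{2d+1}.
\end{align*}
By \eqref{rep} it follows that
\[
|\langle\pj\chi_E,\chi_F\rangle|=|\langle\pj\chi_F,\chi_E\rangle|
\lesssim\mu^{-\frac1{2d+1}}|E|^{1/p_*}|F|^{1-1/q_*}.
\]
In view of $(a)$, this proves $(ii)$ at both $\fB$ and $\fB'$.

\subsection*{Weak type estimate on $(\fB,\fC]$}
Here $q=q_*$ and $1\le p<p_*$. By \eqref{b2} and $(ii)$,
\[
\|\pj\|_{L^p\to L^{q_*,\infty}}\lesssim\mu^{d(\frac1p-\frac1{p_*})+d\gamma-1}
=\mu^{d(\frac1p-\frac1{q_*})-1},
\]
which is $(i)$.

\subsection*{Strong type estimate in $\mathcal R_1$}
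The function $\varrho$ is affine in $\ppq$ on the closure of $\mathcal R_1$, so
interpolation there preserves the form of \eqref{est}. By $(ii)$ and $(b)$,
\eqref{est} holds on $(\fB,\fB')$. The midpoint of this segment is $(1/r,1/r')$,
where $\fA=(1/r,1/2)$. Since $\pj=\pj^*\pj$, we have
\[
\|\pj\|_{2\to r'}^2=\|\pj\|_{r\to2}^2\le\|\pj\|_{r\to r'}
\lesssim\mu^{-\frac1{2d+1}}.
\]
This is \eqref{est} at $\fA$ and $\fA'$, that is, the Koch--Ricci estimate. Using
$(b)$ again, we obtain \eqref{est} on $(\fA,\fB)$ and $(\fA',\fB')$. It is trivial
at $(1/2,1/2)$. The convex hull of the points covered so far is $\mathcal R_1$,
and the Riesz--Thorin theorem gives \eqref{est} there.

\subsection*{Strong type estimate in the other regions}
If $\ppq\in\mathcal R_2$, there is $p_0\ge p$ with $(1/p_0,1/q)\in[\fA,\fB)$. As
$\varrho(p,q)=\varrho(p_0,q)+d(1/p-1/p_0)$, the bound \eqref{est} follows from
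\eqref{b1}. Duality takes care of $\mathcal R_2'$.

Finally, $\ppq\in\mathcal R_3$ means that $1/p-1/q\ge\gamma$, $q>q_*$, and
$p<q_*'$. Then the interval $[1/q+\gamma,1/p]$ meets $(1/q_*',1/p_*)$. Take
$1/p_0$ in the intersection and put $1/q_0=1/p_0-\gamma$. We have
$(1/p_0,1/q_0)\in(\fB,\fB')$, $p\le p_0$, and $q_0\le q$, so \eqref{b1} yields
\[
\|\pj\|_{p\to q}\lesssim\mu^{d(\frac1p-\frac1q-\gamma)+d\gamma-1}
=\mu^{d(\frac1p-\frac1q)-1}.
\]
This completes the proof of the upper bounds.

\section{Proof of Theorem \ref{main}: Sharpness}

\begin{prop}\label{lower}
Let $1\le p\le2\le q\le\infty$. For large $\mu$,
\begin{align}
\|\pj\|_{p\to q}&\gtrsim\mu^{-\frac12(\frac1p-\frac1q)},\label{l1}\\
\|\pj\|_{p\to q}&\gtrsim\mu^{d(\frac1p+\frac1q)-\frac{2d+1}2},\label{l2}\\
\|\pj\|_{p\to q}&\gtrsim\mu^{d(\frac1p-\frac1q)-1}.\label{l3}
\end{align}
If $q=q_*$, the ratio of the left side of \eqref{l3} to the right side tends to
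infinity with $\mu$.
\end{prop}

\begin{proof}[End of the proof of Theorem \ref{main}]
Since $\|\pj\|_{p\to q}=\|\pj\|_{q'\to p'}$, the bound \eqref{l2} also gives
$\|\pj\|_{p\to q}\gtrsim\mu^{\frac{2d-1}2-d(\frac1p+\frac1q)}$. Together with
\eqref{l1}--\eqref{l3}, this shows that
$\|\pj\|_{p\to q}\gtrsim\mu^{\varrho(p,q)}$ in every region. The last assertion of
Proposition \ref{lower} shows that \eqref{est} is false on $[\fB,\fC]$, and by
duality it is false on $[\fB',\fC']$.
\end{proof}

\subsection*{Proof of \eqref{l1}}
Let $u(z)=z_1^ke^{-|z|^2/4}$. By \eqref{L}, $Lu=\mu u$, so
$\|\pj\|_{p\to q}\ge\|u\|_q/\|u\|_p$. We have $\|u\|_\infty=(2k/e)^{k/2}$ and,
for $r<\infty$,
\[
\|u\|_r^r=(4\pi/r)^d(4/r)^{kr/2}\,\Gamma(\tfrac{kr}2+1).
\]
By Stirling's formula, $\|u\|_r\sim k^{1/(2r)}(2k/e)^{k/2}$ for each
$r\in[1,\infty]$. This gives \eqref{l1}.

\subsection*{Proof of \eqref{l2}}
Testing \eqref{kernel} on an approximate identity shows that
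$\|\varsigma_k\|_q\le(2\pi)^d\|\pj\|_{1\to q}$. Hence, by \eqref{b1},
\begin{equation}\label{reverse}
\|\pj\|_{p\to q}\gtrsim\mu^{\frac dp-d}\,\|\varsigma_k\|_q .
\end{equation}
The orthogonality relation for Laguerre polynomials \cite[(5.1.1)]{Sz} gives
\[
(2\pi)^{-d}\|\varsigma_k\|_2^2=\binom{k+d-1}k=\varsigma_k(0)\sim\mu^{d-1}.
\]
As $\varsigma_k$ is radial, \eqref{L} shows that
$(-\Delta+\frac14|z|^2)\varsigma_k=\mu\varsigma_k$. Pairing with $\varsigma_k$ we get
$\int|z|^2\varsigma_k^2\le4\mu\int\varsigma_k^2$. So the ball $|z|^2\le8\mu$ carries
at least half of $\int\varsigma_k^2$, and H\"older's inequality on this ball gives
\[
\mu^{\frac{d-1}2}\lesssim\mu^{d(\frac12-\frac1q)}\|\varsigma_k\|_q .
\]
Thus $\|\varsigma_k\|_q\gtrsim\mu^{d/q-1/2}$, and \eqref{l2} follows from
\eqref{reverse}.

\subsection*{Proof of \eqref{l3} and of the last assertion}
By \eqref{laguerre},
\[
\frac{\varsigma_k(z/\sqrt\mu)}{\varsigma_k(0)}
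=e^{-\frac{|z|^2}{4\mu}}\sum_{j\ge0}\frac{k(k-1)\cdots(k-j+1)}{(\mu/2)^j}\,
\frac{(d-1)!\,(-|z|^2/4)^j}{j!\,(j+d-1)!}.
\]
The first fraction in the sum lies in $[0,1]$ and tends to $1$ as $k\to\infty$.
So the left side converges pointwise to
\[
\Theta(z)=(d-1)!\,(|z|/2)^{1-d}J_{d-1}(|z|),
\]
where $J_{d-1}$ is the Bessel function. This is the classical Mehler--Heine
formula \cite[Theorem 8.1.3]{Sz}. From \eqref{reverse},
$\varsigma_k(0)\sim\mu^{d-1}$, and Fatou's lemma we obtain
\[
\liminf_{\mu\to\infty}\mu^{1-d(\frac1p-\frac1q)}\|\pj\|_{p\to q}
\gtrsim\liminf_{\mu\to\infty}
\frac{\|\varsigma_k(\,\cdot\,/\sqrt\mu)\|_q}{\varsigma_k(0)}
\ge\|\Theta\|_q>0,
\]
which proves \eqref{l3}. Finally, as $r\to\infty$ we have \cite[(1.71.7)]{Sz}
\[
J_{d-1}(r)=\Big(\frac2{\pi r}\Big)^{1/2}
\cos\Big(r-\frac{(2d-1)\pi}4\Big)+O(r^{-3/2}).
\]
Since $(d-\frac12)q_*=2d$, the integral of $|\Theta|^{q_*}$ over $\R^{2d}$ diverges
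logarithmically. Hence $\|\Theta\|_{q_*}=\infty$, and the proof of
Proposition \ref{lower} is complete. \qed

\end{document}
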